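\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}

\title[Non-reduced nodal curves by linear equations]
{Hilbert schemes of non-reduced nodal curves by linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

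\subsection{The ORS conjecture}
A plane curve germ $C$ has punctual Hilbert schemes $\Hilb^n(C,0)$, and it
has a link. For reduced $C$, Oblomkov, Rasmussen and Shende \cite{ORS}
proposed that the virtual Poincar\'e polynomials of the former compute the
Khovanov--Rozansky homology of the latter in lowest Hochschild degree. Maulik
\cite{Mau} proved this for Euler characteristics. A preprint of Su \cite{Su}
gives a counterexample to the refined statement, with two Puiseux pairs.

In the colored version, a branch of multiplicity $k$ corresponds to a link
component colored by $\Sym^k$. The first singular case is the curve
$x^uy^v=0$, whose link is the Hopf link. This paper gives a short proof of
Luan's theorems \cite{Luan} on that curve.

\subsection{Known pavings and formulas}
Ellingsrud and Str{\o}mme \cite{ES} paved $\Hilb^n(\CC^2,0)$ by affine
spaces, and Conca and Valla \cite{CV} gave coordinates on the cells.
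G\"ottsche and Shende \cite{GS} counted the ideals of $y^2=0$ and $xy^2=0$,
and Bejleri \cite{Bej} those of $y^v=0$. Two papers treat the non-reduced node
at length.

\begin{enumerate}
\item Luan \cite{Luan} found affine pavings for $u=1,2$, stratifications by
tori times affine spaces for $u=v,v-1,v-2$, and the generating series in all
five cases. The proof puts generators in normal form, constrains them by a
family of valuations, and counts their free coefficients by an elimination
through all the layers of the ideal.

\item Huang, Jiang and Oblomkov \cite{HJO}, whose work is the closest to
ours, found a closed formula for all $u,v$. They show that $I\mapsto(I:x)$ has
affine spaces as fibres. They then determine the series by interpolation,
after inverting the class of the affine line, and verify the answer with the
$q$-binomial theorem. A further argument, which cuts the fibres along
hyperplanes, gives a stratification by tori times affine spaces and lifts the
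formula to the Grothendieck ring. For the affine pavings they refer to
\cite{Luan}.
\end{enumerate}

\subsection{Methods of this paper}
Let $\OO=\CC[\![x,y]\!]$. We use one observation, valid for every $f\in\OO$:
\begin{quote}
\emph{an ideal $I$ with $I+(f)=\fa$ and $(I:f)=J$ is the same thing as an
$\OO$-linear map $\fa\to\OO/J$ sending $f$ to $1$.}
\end{quote}
For $f=y$ or $f=xy$, the ideal $\fa$ has a presentation with at most two
relations. So these maps are the solutions of at most two linear equations in
$\OO/J$. Solvability of the equations is Luan's combinatorial rule, their
solution spaces build Luan's strata, and the generating series are sums of
geometric progressions. No valuation, elimination, interpolation, $q$-series
identity or point count is needed.

When $f$ is a coordinate, the observation gives the fibre description of
\cite[\S1.3]{HJO}. The gain comes from applying it to $f=xy$. This removes
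both branches at once, so that the fibres need not be cut.

\subsection{Results of this paper}
Put $\LL=[\Aff^1]$, $q=Q\LL$, $(Q;q)_k=\prod_{s=0}^{k-1}(1-Qq^s)$ and, for
$u,v\ge0$,
\[
Z_{u,v}=\sum_{n\ge0}[\Hilb^n(\{x^uy^v=0\},0)]\,Q^n
\in K_0(\mathrm{Var}_\CC)[\![Q]\!].
\]
Setting $\LL=T^2$ gives virtual Poincar\'e polynomials. The strata and their
labels are those of \cite{Luan}; see Definitions \ref{def:strata} and
\ref{def:wdp}. The next three theorems are \cite[Theorems 1.2,
1.4--1.7]{Luan}, with the misprints listed in Remark \ref{rem:compare}
corrected.

\subsubsection{Affine pavings for $u=1,2$}

\begin{theorem}\label{thm:A}
For $u=1,2$, the vertical strata pave $\Hilb^n(\{x^uy^v=0\},0)$ by affine
spaces, one for each partition $i_0\ge i_1\ge\cdots$ of $n$ with $i_v\le u$.
The dimension is $i_1+\dots+i_v$ for $u=1$. For $u=2$ it is
$i_1+\dots+i_v+\lfloor\ell/2\rfloor$, where $\ell=\#\{k\ge v:i_k=1\}$. Moreover
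\begin{align*}
Z_{1,v}&=\frac1{(Q;q)_v}\Bigl(1+\frac{Qq^v}{1-Q}\Bigr),\\
Z_{2,v}&=\frac1{(Q;q)_v}\Bigl(1+\frac{(1+q)Qq^v}{1-Qq}
+\frac{Q^2q^{2v}}{(1-Q)(1-Qq)}\Bigr),
\end{align*}
and at $\LL=T^2$ these series give the ordinary Poincar\'e polynomials.
\end{theorem}

Luan's case of the colored ORS conjecture follows (Corollary \ref{cor:ORS}).

\subsubsection{Tori times affine spaces for $u=v,v-1,v-2$}

\begin{theorem}\label{thm:B}
The nonempty diagonal strata of $\Hilb^n(\CC^2,0)$ are indexed by the weak
diagonal partitions $(\ep_k,i_k,j_k)_{k\ge0}$ of $n$. Each is isomorphic to
$\Gm^{m_1}\times\Aff^{m_2}$, where $m_1$ is the number of steps of kind
\textup{(G)} and
\[
m_2=\sum_{k\ge1}(i_k+j_k-\ep_k)+\sum_{k\ge0}\ep_k\ep_{k+1}.
\]
For $u=v,v-1,v-2$, a stratum that meets $\Hilb^n(\{x^uy^v=0\},0)$ is contained
in it, unless $u=v-2$ and $\ep_{v-2}=\ep_{v-1}=1$. In that case the
intersection is isomorphic to $\Gm^{m_1}\times\Aff^{m_2-1}$.
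\end{theorem}

\subsubsection{Virtual Poincar\'e polynomials for $u=v,v-1,v-2$}
Put $z_k=Qq^k$ and
\[
M(z)=\begin{bmatrix}(1-z)^2+(\LL-1)z^2&(\LL-1)z\\ z&\LL z^2\end{bmatrix},
\qquad
\rho_k=\frac{\begin{bmatrix}1&1\end{bmatrix}M(z_0)\cdots M(z_{k-1})}{(Q;q)_k^2}.
\]

\begin{theorem}\label{thm:C}
With $w=z_{v-1}$ and $z=z_{v-2}$,
\begin{align*}
Z_{v,v}&=1+\sum_{k=0}^{v-1}\frac{\rho_k}{(1-z_k)^2}
\begin{bmatrix}(\LL-1)z_k^2\\ z_k\end{bmatrix},\\
Z_{v-1,v}&=Z_{v-1,v-1}+\frac{\rho_{v-1}}{1-w}\begin{bmatrix}0\\ w\end{bmatrix},\\
Z_{v-2,v}&=Z_{v-2,v-2}
+\frac{\rho_{v-2}}{1-z}\begin{bmatrix}(\LL-1)z^2\\ z+z^2\end{bmatrix}
+\frac{wz^2\rho_{v-2}}{(1-z)(1-w)}\begin{bmatrix}\LL-1\\ 1\end{bmatrix}.
\end{align*}
\end{theorem}

\subsubsection{Arbitrary multiplicities}
The last section is not needed for the theorems above. It derives the formula
of \cite[Theorem A(a)]{HJO} from a three-term recurrence, which we prove
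directly in the Grothendieck ring. This replaces both the interpolation and
the lifting step of \cite{HJO}.

\begin{theorem}\label{thm:D}
For all $u,v\ge0$,
\begin{equation}\label{eq:rec}
(1-Qq^u)(Z_{u+1,v}-Z_{u,v})=(1-Qq^v)(Z_{u,v+1}-Z_{u,v}).
\end{equation}
Consequently, reading each product as a polynomial in $q$,
\[
Z_{u,v}=\frac1{(Q;q)_u(Q;q)_v}\sum_{r=0}^{\min(u,v)}Q^r
\prod_{s=0}^{r-1}\frac{(q^u-q^s)(q^v-q^s)}{q^r-q^s}.
\]
\end{theorem}

\section{Two filtrations and their layers}

The letters $I,J,K,\fa$ denote ideals of finite colength in $\OO$, and
$|I|=\dim\OO/I$. The ideals of colength $n$ form a closed subvariety
$\Hilb^n(\CC^2,0)$ of a Grassmannian of $\OO/(x,y)^n$. Those containing $g$
form $\Hilb^n(\{g=0\},0)$. All locally closed sets carry the reduced
structure, so the kernel and image of a bundle map of constant rank are
subbundles. The \emph{series} of a set $X$ of ideals is
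$\sum_n[X\cap\Hilb^n(\CC^2,0)]Q^n$.

Write $(I:f)=\{g:fg\in I\}$. The exact sequence
\begin{equation}\label{eq:ses}
0\to\OO/(I:f)\xrightarrow{\ f\ }\OO/I\to\OO/(I+(f))\to0
\end{equation}
shows that multiplication by $f$ on $\OO/I$ has rank $|(I:f)|$ and a kernel
of dimension $|I+(f)|$.

The \emph{layers} of $I$ with respect to $f$ are the ideals $(I:f^k)+(f)$,
$k\ge0$. Since $I\cap(f^k)=f^k(I:f^k)$, they record the graded pieces of the
filtration $I\cap(f^k)$. This is Luan's vertical filtration for $f=y$, and
Luan's diagonal filtration for $f=xy$.

\subsection{Vertical layers}
A layer for $f=y$ has the form $(y,x^i)$. Its \emph{label} is $i$.

\subsection{Diagonal layers}
The ideals of the reduced node are well known; see \cite{Ran}.

\begin{lemma}\label{lem:node}
Let $\fa\ne\OO$ contain $xy$, and put $i=|\fa+(y)|$, $j=|\fa+(x)|$. Then $\fa$
is either $(xy,x^i+cy^j)$ for a unique $c\in\CC^*$, or $(xy,x^i,y^j)$.
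\end{lemma}

\begin{proof}
We have $\fa\subset(y,x^i)\cap(x,y^j)=(xy,x^i,y^j)$. Multiplying
$x^i\in\fa+(y)$ by $x$ gives $x^{i+1}\in\fa$, and likewise $y^{j+1}\in\fa$.
So $\fa/(xy,x^{i+1},y^{j+1})$ is a subspace of the plane with basis $x^i,y^j$,
and it projects onto both axes.
\end{proof}

Give $\fa$ the \emph{label} $(\ep,i,j)$, with $\ep=0$ in the first case and
$\ep=1$ in the second. These are Luan's types 1 and 2. Give $\OO=(xy,1)$ the
label $(0,0,0)$. In all cases the colength is $\Delta=i+j-\ep$. The ideals
with a given label form a point, or a copy of $\Gm$ with coordinate $c$.

\begin{definition}\label{def:strata}
A \emph{vertical} or \emph{diagonal stratum} is the set of ideals whose
layers, for $f=y$ or $f=xy$ respectively, have a given sequence of labels.
\end{definition}

By \eqref{eq:ses}, fixing the vertical stratum of $I$ means fixing the ranks
on $\OO/I$ of all $y^k$. Fixing the diagonal stratum means fixing the ranks of
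all $x^ay^b$ with $|a-b|\le1$. In particular the strata are locally closed.

\section{Conditions on consecutive layers}

\begin{lemma}\label{lem:key}
Let $f\in\fa$. Then $\lambda\mapsto\ker\lambda$ is a bijection from the
$\OO$-linear maps $\lambda:\fa\to\OO/J$ with $\lambda(f)=1$ to the ideals $I$
with $I+(f)=\fa$ and $(I:f)=J$.
\end{lemma}

\begin{proof}
The conditions on $I$ say that $I\subset\fa$ and that $\fa/I$ is generated by
$f$ with annihilator $J$. Equivalently, there is an isomorphism
$\fa/I\to\OO/J$ sending $f$ to $1$, and it is then unique.
\end{proof}

We apply this to the three kinds of layers. If $f$ and $p$ are coprime, the
relations of $(f,p)$ are generated by $f\cdot p=p\cdot f$. So $\lambda$ is given
by an element $h=\lambda(p)$ with $fh=p$. In a relation among $xy,x^i,y^j$, the
coefficient of $x^i$ is divisible by $y$ and that of $y^j$ by $x$. So these
relations are generated by $y\cdot x^i=x^{i-1}\cdot xy$ and
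$x\cdot y^j=y^{j-1}\cdot xy$, and $\lambda$ is given by $h_1=\lambda(x^i)$ and
$h_2=\lambda(y^j)$ subject to two equations.

An equation $\varphi h=p$ in $\OO/J$ is solvable exactly when
$p\in J+(\varphi)$. Its solutions then form an affine space of dimension
$|J+(\varphi)|$. Marking the label and colength of $\fa'=J+(f)$ with primes,
we obtain the following table.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
f&\fa&\text{equations in }\OO/J&\text{solvable when}&\text{dimension}\\ \hline
y&(y,x^i)&yh=x^i&i\ge i'&i'\\
xy&(xy,p)&xyh=p&\fa\subset\fa'&\Delta'\\
xy&(xy,x^i,y^j)&yh_1=x^{i-1},\ xh_2=y^{j-1}&i>i',\ j>j'&i'+j'
\end{array}
\end{equation}
In the second row $p$ is $x^i+cy^j$ or $1$. By the description of $\fa'$ in
the proof of Lemma \ref{lem:node}, the inclusion $\fa\subset\fa'$ holds exactly
when $\fa=\fa'$, or when $i>i'-\ep'$ and $j>j'-\ep'$, with $c$ arbitrary.

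\begin{definition}\label{def:wdp}
A \emph{weak diagonal partition} of $n$ is a sequence of diagonal labels whose
colengths sum to $n$, in which each step from a label $(\ep,i,j)$ to the next
label $(\ep',i',j')$ is of one of three kinds:
\begin{itemize}
\item[(E)] $\ep=0$, and the two labels are equal;
\item[(G)] $\ep=0$, $i>i'-\ep'$ and $j>j'-\ep'$;
\item[(S)] $\ep=1$, $i>i'$ and $j>j'$.
\end{itemize}
\end{definition}

These are the rules of \cite[\S\S7--8]{Luan}. By \eqref{eq:table}, the labels
of a nonempty vertical stratum form a partition, and those of a nonempty
diagonal stratum form a weak diagonal partition.

\section{Stratification of the Hilbert scheme}

\begin{lemma}\label{lem:family}
Let $B$ be a locally closed set of pairs $(J,\fa)$ on which $|J|$ and the
labels of $\fa,\fa'$ are constant and the equations \eqref{eq:table} are
solvable. Then the variety of ideals $I$ with $((I:f),I+(f))\in B$ is a torsor
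over $B$ under the vector bundle of solutions of the homogeneous equations.
\end{lemma}

\begin{proof}
The equations have constant rank, so their solutions form such a torsor. It
remains to see that the bijection of Lemma \ref{lem:key} is an isomorphism of
varieties. Work modulo $(x,y)^n$, where $n=|J|+|\fa|$. Given $I$, the map
$f:\OO\to\OO/I$ has constant rank, kernel $J$ and image $\fa/I$, and $\lambda$
comes from inverting $\OO/J\to\fa/I$. Conversely, a solution defines the
surjection of bundles $\lambda$, whose kernel is $I$. So both directions are
morphisms.
\end{proof}

\begin{proposition}\label{prop:tower}
Let $\Sigma$ be the vertical stratum of a partition, or the diagonal stratum
of a weak diagonal partition. Let $\Sigma'$ be the stratum obtained by deleting
the initial label. Then $\Sigma\cong\Sigma'\times F$, with first projection
$I\mapsto(I:f)$. In the vertical case $F=\Aff^{i'}$. In the diagonal case $F$ is
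\[
\Aff^{\Delta'},\qquad \Gm\times\Aff^{\Delta'},\qquad \Aff^{\Delta'+\ep'}
\]
when the initial step is of kind \textup{(E)}, \textup{(G)}, \textup{(S)}
respectively.
\end{proposition}

\begin{proof}
We induct on the colength, starting from the point $\{\OO\}$, so $\Sigma'$ is
an affine variety. Lemma \ref{lem:family} applies with $B=\Sigma'\times\Gm$ in
case (G), and with $B\cong\Sigma'$ otherwise. The torsor has a section because
$B$ is affine. It therefore suffices to trivialize, over $\Sigma'$, the kernel
$W$ of each operator $\varphi$ of \eqref{eq:table} on $V=\OO/J$. In the
diagonal case we may assume by symmetry that $\varphi$ is $x$ or $xy$.

Let $\mu_0,\mu_1,\dots$ be $1,y,y^2,\dots$ in the vertical case and
$1,y,xy,xy^2,x^2y^2,\dots$ in the diagonal case. The ranks of $\mu_k$ and
$\varphi\mu_k$ are constant on $\Sigma'$, so $\mu_kV$ and $W\cap\mu_kV$ are
subbundles. The quotient $\mu_kV/\mu_{k+1}V$ is generated by $\mu_k$ and killed
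by one variable. Hence it is a constant module $\CC[t]/(t^r)$, where $t$ is the
other variable. This module has only one submodule of each dimension, so the
image of $W\cap\mu_kV$ in it is constant. Thus $W$ is an iterated extension of
trivial bundles, and the extensions split because $\Sigma'$ is affine.
\end{proof}

\section{Poincar\'e polynomials for $u=1,2$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $x^uy^v\in I$ exactly when $J=(I:y^v)$ contains $x^u$, which forces
$i_v\le u$. By Proposition \ref{prop:tower}, the part of the stratum
$(i_0,i_1,\dots)$ lying on the curve is $S\times\Aff^{i_1+\dots+i_v}$, where $S$
is the locus $x^u\in J$ in the stratum $(i_v,i_{v+1},\dots)$.

For $u=1$, the set $S$ is a single ideal $(x,y^\ell)$.

Let $u=2$. If $J+(y)=(y,x^2)$, then $x^2\in J$ means $h=0$ in
\eqref{eq:table}, and this is a solution exactly when $x^2\in(J:y)$. So
deleting the labels equal to $2$ does not change $S$ up to isomorphism. We are
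left with the stratum $(1^\ell)$. There $1,y,\dots,y^{\ell-1}$ is a basis of
$\OO/J$, so $J=(x-\sigma,y^\ell)$ for a unique nilpotent
$\sigma\in\CC[y]/(y^\ell)$. This ideal contains $x^2$ exactly when
$y^{\lceil\ell/2\rceil}$ divides $\sigma$. Hence
$S\cong\Aff^{\lfloor\ell/2\rfloor}$.

To compute the series, sum first over $i_0,\dots,i_{v-1}$. Raising
$i_k-i_{k+1}$ by one multiplies a term by $Qq^k$, so
\begin{equation}\label{eq:vertical}
\sum_{i_0\ge\dots\ge i_{v-1}\ge i_v}
Q^{i_0+\dots+i_{v-1}}\LL^{i_1+\dots+i_v}=\frac{q^{vi_v}}{(Q;q)_v}.
\end{equation}
This is to be multiplied by the series of the ideals $J$ with initial label
$i_v$. For $u=1$ and $i_v=0,1$, that series is $1$ and $Q/(1-Q)$. For $u=2$ and
$i_v=0,1,2$, it is
\[
1,\qquad
\sum_{\ell\ge1}Q^\ell\LL^{\lfloor\ell/2\rfloor}=\frac{Q(1+q)}{1-Qq},\qquad
\frac{Q^2}{1-Q^2}\sum_{\ell\ge0}Q^\ell\LL^{\lfloor\ell/2\rfloor}
=\frac{Q^2}{(1-Q)(1-Qq)}.
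\]
This proves the two formulas.

Finally, order the cells by the sum of the ranks of the $y^k$. By
semicontinuity of rank, every initial segment has closed union. So the cells
pave a projective variety, and their numbers in each dimension give its Betti
numbers.
\end{proof}

\begin{corollary}[{\cite[Corollary 1.3]{Luan}}]\label{cor:ORS}
Up to a monomial, $Z_{1,v}$ is the Hochschild degree zero series of the
$(\Sym^v,\Sym^1)$-colored Hopf link, in variables $Q,t$, evaluated at
$t=q^{-1}$.
\end{corollary}

\begin{proof}
By Hogancamp--Mellit \cite{HM} and Conners \cite{Con}, in the form quoted in
\cite[Theorem 2.1]{Luan}, the link series is $\mathbf p(1^v0)/(Q;t^{-1})_v$.
Here $\mathbf p(\emptyset)=1$ and, for a binary word $\omega$ with $l$ ones,
\[
\mathbf p(\omega1)=t^l\mathbf p(\omega),\qquad
\mathbf p(\omega0)=t^{-l}\bigl(\mathbf p(1\omega)+Q\,\mathbf p(0\omega)\bigr).
\]
So $\mathbf p(0)=1/(1-Q)$ and
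$\mathbf p(1^v0)=t^{v(v-1)/2}\bigl(1+Qt^{-v}/(1-Q)\bigr)$.
\end{proof}

\section{Virtual Poincar\'e polynomials for $u=v,v-1,v-2$}

\subsection{The strata}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The statement on $\Hilb^n(\CC^2,0)$ follows by iterating Proposition
\ref{prop:tower}.

We have $x^uy^v\in I$ exactly when $J=(I:(xy)^u)$ contains $y^{v-u}$. By the
same proposition, it suffices to find the diagonal strata of these ideals $J$.
If $y^2\in J$, then $(J:y)=(y,x^b)$ for some $b$, and the first row of
\eqref{eq:table} gives
\[
J=(y^2,\ x^by,\ x^a-yh),\qquad a\ge b\ge0,\qquad
h\in\CC[x]/(x^b)\text{ arbitrary}.
\]
For $b=0$ this is $(y,x^a)$. For $b\ge1$ we have
$J+(xy)=(xy,y^2,x^a-h(0)y)$ and $(J:xy)=(y,x^{b-1})$. So the ideals containing
$y^2$ fall into the following pieces, which lie in distinct diagonal strata.
\begin{equation}\label{eq:core}
\renewcommand{\arraystretch}{1.2}
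\begin{array}{l|c|c|c}
&\text{initial label}&|J|&\text{piece}\\ \hline
a=b=0&(0,0,0)&0&\text{point}\\
a>b=0&(1,a,1)&a&\text{point}\\
a\ge b\ge1,\ h(0)\ne0&(0,a,1)&a+b&\Gm\times\Aff^{b-1}\\
a\ge b\ge1,\ h(0)=0&(1,a,2)&a+b&\Aff^{b-1}
\end{array}
\end{equation}
The case $u=v$ uses the first row, $u=v-1$ the first two, and $u=v-2$ all
four. Each piece is closed in its stratum, which is irreducible. By Proposition
\ref{prop:tower} the two have the same dimension, and so coincide, except in
the last row with $b\ge2$. There the next label is $(1,b-1,1)$ and the stratum
is $\Aff^b$.
\end{proof}

\subsection{The series}
Let $e_0,e_1$ be the standard column vectors.

\begin{lemma}\label{lem:transfer}
Let $S$ be locally closed in a diagonal stratum of colength $n$ with initial
label $(\ep',i',j')$. The ideals $I$ with $(I:(xy)^k)\in S$ have series
$[S]\,Q^nq^{k\Delta'}\rho_ke_{\ep'}$.
\end{lemma}

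\begin{proof}
This is clear for $k=0$. Assume it for $k$, and put $z=z_k$. The ideals $K$
with $(K:xy)\in S$ and initial label $(\ep,i,j)$ have colength $n+\Delta$ and
form $S\times F$, with $F$ as in Proposition \ref{prop:tower}. So the series for
$k+1$ is $[S]Q^n\rho_k\sum[F]z^\Delta e_\ep$, summed over the allowed labels.
Summing over the kinds (E), (G), (S) in turn gives
\[
\sum[F]z^\Delta e_\ep
=(\LL z)^{\Delta'}\Bigl(e_0+\frac{(\LL-1)z^{2-\ep'}}{(1-z)^2}\,e_0
+\frac{\LL^{\ep'}z^{1+\ep'}}{(1-z)^2}\,e_1\Bigr)
=q^{(k+1)\Delta'}\frac{M(z)e_{\ep'}}{(1-z)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply the lemma with $k=u$ to the pieces in \eqref{eq:core}. The first row
gives $Z_{u,u}=\rho_ue_0$. The first formula follows by telescoping, because
\[
M(z)e_0=(1-z)^2e_0+(\LL-1)z^2e_0+ze_1.
\]
The second row contributes $\sum_{a\ge1}z_u^a\rho_ue_1$, which proves the
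second formula. For $u=v-2$, the last two rows contribute in addition
\[
\sum_{a\ge b\ge1}z^{a-b+2}w^{b-1}\,\rho_u\bigl((\LL-1)e_0+e_1\bigr).
\]
Separating $b=1$ from $b\ge2$ gives the third formula.
\end{proof}

As $v\to\infty$, both $Z_{v,v}$ and $Z_{0,v}=1/(Q;q)_v$ tend to the series of
all ideals. This gives the Durfee-type identity \cite[Corollary 1.9]{Luan}.

\begin{remark}\label{rem:compare}
Luan's matrix $M_s$ is $M(z_{k-s})$. The four column vectors in Theorem
\ref{thm:C} give Luan's terms with $V_1,W_1,D_1,D_2$, and the constant $1$ is
included in Luan's $F(1)$. We depart from the printed statements of \cite{Luan}
in three places, each time following the computations there.
\begin{enumerate}
\item In Theorem 1.4 there, $M$ must be the first index \emph{at least $v$}
with $i_M=1$.
\item Theorem 1.7 there is to be read as in the program in its appendix. The
factor $T^{k-1}$ in $W_1$ is $T^{2(k-1)}$, and the terms with $D_1$ and $D_2$
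both use $k=v$ and the product over $3\le s\le v$.
\item Theorem 11.1 there has a superfluous $1$ in $m_1$, and omits the drop in
$m_2$ for $u=v-2$. Luan's series use the values in our Theorem \ref{thm:B}.
\end{enumerate}
\end{remark}

\section{Virtual Poincar\'e polynomials for all $u,v$}

The recurrence comes from the fact that shifting the label of $(I:x^uy^v)$
changes the series only by a monomial. The computation of the classes
$[S_{d,\eta}]$ below is due to \cite[Theorem C(a),(b)]{HJO}; we include a proof.

\begin{proposition}\label{prop:shift}
There are series $E^0_{u,v},E^1_{u,v}$ with the following property. Let $S$ be
a locally closed set of ideals $J$ of colength $n$ such that $J+(xy)$ has label
$(\ep,i,j)$. Then the ideals $I$ with $(I:x^uy^v)\in S$ have series
\[
[S]\,Q^nq^{v(i-\ep)+u(j-\ep)}E^\ep_{u,v}.
\]
\end{proposition}

\begin{proof}
Take $E^\ep_{0,0}=1$. By symmetry in $x$ and $y$, it suffices to pass from
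$(u,v)$ to $(u,v+1)$.

By \eqref{eq:table}, the ideals $K$ with $(K:y)=J\in S$ are
\[
K=yJ+(g),\qquad g=x^{i+d}-yh\in J,\qquad d\ge0.
\]
For each $d$ they have colength $n+i+d$, and they form an affine bundle of rank
$i$ over $S$ by Lemma \ref{lem:family}. By \eqref{eq:ses},
$|K+(xy)|=|K|-|(J:x)|=i+d+j$. So the label of $K+(xy)$ is $(\eta,i+d,j+\eta)$
with $\eta\in\{0,1\}$. Let $S_{d,\eta}$ be the corresponding locus. Since
$yJ\subset(x,y^{j+1})$, we have $\eta=1$ exactly when the coefficient $\gamma$
of $y^j$ in $g$ vanishes.

If $\ep=0$, the coefficients of $x^i$ and $y^j$ in an element of $J$ vanish
together. So $\eta=1$ exactly when $d>0$. If $\ep=1$, then $J$ contains an
element congruent to $y^j$ modulo $xy$, and we may add its multiples to $g$. So
$\gamma$ is a nonconstant affine function on each fibre. In both cases
$[S_{d,\eta}]=[S]\LL^{i-\ep}c^\ep_{d,\eta}$, where the nonzero coefficients are
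\[
c^0_{0,0}=1,\qquad c^0_{d,1}=1\ \ (d>0),\qquad
c^1_{d,0}=\LL-1,\qquad c^1_{d,1}=1.
\]
Apply the induction hypothesis to each $S_{d,\eta}$. The series for $(u,v+1)$ is
\[
\sum_{d,\eta}[S_{d,\eta}]\,Q^{n+i+d}q^{v(i+d-\eta)+uj}E^\eta_{u,v}
=[S]\,Q^nq^{(v+1)(i-\ep)+u(j-\ep)}E^\ep_{u,v+1},
\]
where
$E^\ep_{u,v+1}=\sum_{d,\eta}c^\ep_{d,\eta}\,Q^{d+\ep}
q^{v(d+\ep-\eta)+u\ep}E^\eta_{u,v}$.
No negative power of $q$ occurs with a nonzero coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
An ideal $I$ contains $x^uy^{v+1}$ but not $x^uy^v$ exactly when
$(I:x^uy^v)=(y,x^d)$ for some $d\ge1$. The ideal $(y,x^d)$ has colength $d$ and
label $(1,d,1)$. Applying Proposition \ref{prop:shift} to these ideals, and
then to the ideals $(x,y^d)$, gives
\[
Z_{u,v+1}-Z_{u,v}=\frac{QE^1_{u,v}}{1-Qq^v},\qquad
Z_{u+1,v}-Z_{u,v}=\frac{QE^1_{u,v}}{1-Qq^u}.
\]
This proves \eqref{eq:rec}.

Put $N_{u,v}=(Q;q)_u(Q;q)_vZ_{u,v}$. Then \eqref{eq:vertical} and
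\eqref{eq:rec} read
\[
N_{0,v}=1,\qquad N_{u+1,v}=N_{u,v+1}+Q(q^v-q^u)N_{u,v}.
\]
These equations determine $N_{u,v}$ as a polynomial in $Q$ and $q$, so we may
solve them with $q$ an indeterminate. Let $R_r(u,v)$ be the product in the
theorem. Then $R_0=1$, and $R_r(u,v)=0$ for $r>\min(u,v)$. For $r\ge1$,
comparing factors gives
\[
R_r(u+1,v)=\frac{(q^{u+1}-1)(q^v-q^{r-1})}{q^r-1}\,R_{r-1}(u,v).
\]
Subtracting the same identity with $u$ and $v$ exchanged yields
\[
R_r(u+1,v)-R_r(u,v+1)=(q^v-q^u)R_{r-1}(u,v).
\]
Hence $N_{u,v}=\sum_rQ^rR_r(u,v)$.
\end{proof}

\end{document}
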